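\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newcommand{\rpw}{\mathit{rpw}}

\title{A Short Construction of Narrow Ideal Tree-Drawings\\ With Linear Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of a rooted ordered tree is \emph{ideal} if its edges are
non-crossing line segments that lead strictly downward and respect the order
of the children. Biedl proved that an $n$-node tree of arity $\Delta$ and
rooted pathwidth $r$ has an ideal grid drawing of width at most
$(2\Delta-1)(r-1)+1$ and height at most $n$, computable in linear time. This
width is within a factor $2\Delta$ of the optimum. This paper gives a short
proof, by an induction that draws a group of siblings at a time. The width
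improves to $(2\Delta-2)(r-1)+1$, so Biedl's sharper bound for binary trees
becomes a special case.
\end{abstract}

\section{Introduction}

Let $T$ be a rooted tree in which the children of every node are ordered.
A \emph{straight-line drawing} of $T$ represents nodes by distinct points and
edges by line segments. It is \emph{planar} if edges meet only at common
endpoints, \emph{strictly-upward} if each node lies strictly above its
children, and \emph{order-preserving} if the edges from each node to its
children leave it in the given left-to-right order. Following
Chan~\cite{Chan02}, a drawing with all these properties is called \emph{ideal}.

Nodes must have integer coordinates, and one wants to use few rows and columns.
A path with $n$ nodes already needs $n$ rows. A natural goal is therefore to
allow $n$ rows and to keep the number of columns small.

\medskip\noindent\textbf{Previous Results:}
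If children may be reordered, then stacking recursive drawings on top of each
other gives width $O(\log n)$ and height $n$; see Crescenzi, Di Battista and
Piperno~\cite{CDP92}. For ideal drawings, Chan~\cite{Chan02} obtained area
$n2^{O(\sqrt{\log n})}$, and Garg and Rusu~\cite{GR03} obtained area
$O(n\log n)$ for binary trees. Bounds for other drawing models are collected
in~\cite{Chan18,DF14}.

Biedl~\cite{Bie17} compared the width of ideal drawings with the
\emph{rooted pathwidth} $\rpw(T)$, which is a lower bound for
it~\cite{Bie15}. Adapting an approach of Chan, she achieved width
$2\rpw(T)-1$, with possibly huge height. Her main theorem (Theorem~5; all
references are to the arXiv version) achieves height at most $n$ and width at
most $(2\Delta-1)(\rpw(T)-1)+1$ in linear time, if no node has more than
$\Delta$ children. The proof routes a path through the drawing with a nine-step
loop, and then inserts the subtrees on each side of the path in eight further
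steps. For binary trees, another case analysis lowers the width to
$2\rpw(T)-1$. We know of no other proof of the theorem.

\medskip\noindent\textbf{Results of this paper:}
Section~\ref{sec:height} gives a short proof of Biedl's main theorem, with
$2\Delta-2$ in place of $2\Delta-1$.

Several ingredients are taken from~\cite{Bie17}. A heavy path runs vertically
while it can and otherwise switches sides along an edge of height one. At a
switch, siblings are parked in $\Delta-1$ spare columns and their descendants
are postponed. Letting subtrees protrude into unused spare columns also appears
there, for binary trees.

The simplification comes from two changes. First, the children of \emph{all}
parked nodes of one side go into one common column, rather than next to their
parents. The edges leading to them are then nested, so they cannot cross,
however far down the children are placed. Second, the induction is on the
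forest below a group of parked siblings. The parked node of the heavy path is
then treated like its siblings, and each inductive step contains at most one
switch. There is no need to route the whole path in advance, or to interleave
the subtrees on its two sides.

For completeness, Section~\ref{sec:two} gives a direct proof of the bound
$2\rpw(T)-1$ for unrestricted height. The two sections are independent.

\section{Background}

The tree $T$ has $n$ nodes, and it has \emph{arity} $\Delta$ if every node has
at most $\Delta$ children. The subtree formed by a node $v$ and its descendants
is denoted $T_v$. Columns are numbered from left to right and rows from
\emph{top to bottom}. The \emph{width} and \emph{height} of a drawing count the
columns and rows of its bounding rectangle. Any construction that puts the root
in the top-left corner has a mirror version that puts it in the top-right
corner: reverse the order of the children everywhere, draw, and reflect.

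The \emph{rooted pathwidth}~\cite{Bie15} is
$\rpw(T)=1+\min_P\max_{T'}\rpw(T')$. Here $P$ ranges over the paths from the
root to a leaf, $T'$ ranges over the components of $T-P$, and an empty maximum
is $0$. Thus $\rpw(T)=1$ exactly if $T$ is itself such a path. If the root has
children, then choosing $P$ means choosing a child $c$ and a path in $T_c$, so
\begin{equation}\label{eq:rpw}
\rpw(T)=\min_{c}\ \max\Bigl\{\rpw(T_c),\ 1+\max_{c'\ne c}\rpw(T_{c'})\Bigr\},
\end{equation}
where $c$ and $c'$ range over the children of the root. The minimum is attained
by a child that maximizes $\rpw(T_c)$. Hence all values $\rpw(T_v)$ can be
computed bottom-up in linear time.

Call a node $v$ of $T$ \emph{heavy} if $\rpw(T_v)=\rpw(T)$, and \emph{light}
otherwise. By~\eqref{eq:rpw}, no child has a larger value than its parent, and
at most one child has the same value. So light nodes have
$\rpw(T_v)\le\rpw(T)-1$, and \emph{the heavy nodes form a path that descends
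from the root}. If $\rpw(T)\ge2$, then all leaves are light.

Every ideal drawing of $T$ has width at least $\rpw(T)$, and
$\rpw(T)\le\log_2(n+1)$~\cite{Bie15}. These two facts serve only to turn the
theorems below into approximation ratios and area bounds.

\section{A 2-approximation}
\label{sec:two}

The following layout is that of Chan~\cite{Chan02} and
Biedl~\cite[Corollary~1]{Bie17}. Biedl first draws it with bends and then
straightens the edges. One can skip this by specifying the slope of one edge.

\begin{theorem}\label{thm:two}
Every rooted tree $T$ has an ideal drawing of width at most $2\rpw(T)-1$.
\end{theorem}

\begin{proof}
We use induction on $n$ and put the root in the top-left corner. If
$\rpw(T)=1$, use a single column. Otherwise let $W=2\rpw(T)-1$, let
$c_1,\dots,c_d$ be the children of the root from left to right, and choose $h$
so that $c_i$ is light for all $i\ne h$. Draw these light subtrees inductively,
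with width at most $W-2$, and let $s-1$ be the sum of their heights.

Put the root in column $1$ and row $0$. Put $c_h$ in column $W$ and row
$s(W-1)$, as the top-right corner of an inductive drawing of $T_{c_h}$.
Within columns $2,\dots,W-1$, the edge to $c_h$ runs from row $s$ to row
$s(W-2)$. In these columns it therefore leaves $s-1$ free rows above it,
starting with row $1$, and $s-1$ free rows below it, ending just above $c_h$.
Stack $T_{c_d},\dots,T_{c_{h+1}}$ from top to bottom in the former and
$T_{c_{h-1}},\dots,T_{c_1}$ in the latter, all with their roots in column $2$.
The edges from the root reach column $2$ in the order $c_d,\dots,c_1$ from top
to bottom, and meet nothing on the way. So the drawing is ideal.
\end{proof}

\section{A $(2\Delta-2)$-approximation with linear height}
\label{sec:height}

\begin{theorem}\label{thm:main}
Every rooted tree $T$ with $n$ nodes and arity $\Delta$ has an ideal drawing of
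width at most $(2\Delta-2)(\rpw(T)-1)+1$ and height at most $n$. Such a drawing
can be computed in $O(n)$ time.
\end{theorem}

\begin{proof}
We use induction on $r=\rpw(T)$, and also require that the root is in the
top-left corner and that every row contains a node. The latter gives the height
bound. If $r=1$, use a single column. So let $r\ge2$, which implies
$\Delta\ge2$, and set $W'=(2\Delta-2)(r-2)+1$. For each light node $v$,
induction gives a drawing of $T_v$ in a rectangle with $W'$ columns and no empty
row, with $v$ in whichever top corner we choose. Call this the \emph{box}
of~$v$.

Divide the $W'+2\Delta-2$ available columns into a \emph{left margin} of
$\Delta-1$ columns, $W'$ \emph{middle columns}, and a \emph{right margin} of
$\Delta-1$ columns. The first and the last middle column are the \emph{left
rail} and the \emph{right rail}; they coincide if $W'=1$. Place the root in
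column $1$ and row $1$. The required drawing is then given by the following
claim, with $U$ consisting of the root and $y=2$.

\begin{claim}
Let $U$ consist of the root or of at most $\Delta-1$ siblings, placed in their
left-to-right order in one row of the left margin. Let $y$ be any lower row.
This placement extends, within the available columns, to an ideal drawing of
the forest $\bigcup_{u\in U}T_u$ in which
\begin{itemize}
\item[(a)] all children of nodes of $U$ are on the left rail, and
\item[(b)] the rows of the nodes outside $U$, if any, form an interval that
starts at $y$.
\end{itemize}
The same holds for the right margin and the right rail.
\end{claim}

We prove both versions together, by induction on the size of the forest. The
empty forest is trivial, and by symmetry we describe only the left version, in
which boxes have their root in the top-left corner. See
Figure~\ref{fig:main}.

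\begin{figure}[t]
\centering
\begin{tikzpicture}[x=8mm,y=-4.6mm,font=\small]
\fill[black!6] (0.5,-1.2) rectangle (2.5,17.7);
\fill[black!6] (7.5,-1.2) rectangle (9.5,17.7);
\draw[dotted] (3,-1.2)--(3,17.7) (7,-1.2)--(7,17.7);
\node[above] at (3,-1.2) {left rail};
\node[above] at (7,-1.2) {right rail};
\node[below] at (1.5,17.7) {left margin};
\node[below] at (8.5,17.7) {right margin};
\foreach \a/\b in {3/2,4/5,3/8,3/10,3/12}
  \draw[black!50,fill=black!16] (\a,\b) rectangle ++(4,1);
\foreach \b in {14,16}
  \draw[black!50,dashed] (3,\b) rectangle ++(4,1);
\draw (2,0)--(3,2) (2,0)--(3,4) (1,0)--(3,10) (1,0)--(3,12);
\draw[very thick] (3,4)--(3,8);
\draw (3,4)--(4,5) (3,7)--(8,8) (3,7)--(9,8);
\draw[dashed] (8,8)--(7,14) (9,8)--(7,16);
\foreach \a/\b in {1/0,2/0,3/2,3/4,4/5,3/7,3/8,8/8,9/8,3/10,3/12,7/14,7/16}
  \node[circle,fill,inner sep=1.3pt] at (\a,\b) {};
\node at (1.5,-0.6) {$U$};
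\node at (8.5,7.2) {$U'$};
\node at (3.45,3.75) {$v_1$};
\node at (3.4,6.55) {$v_2$};
\node at (3.4,8.55) {$v_3$};
\node[left] at (0.5,2) {row $y$};
\node[left] at (0.5,14) {row $y'$};
\end{tikzpicture}
\caption{The construction for $\Delta=3$ and $k=3$. The dark rectangles are
boxes. The dashed part is drawn by induction in Step~3.}
\label{fig:main}
\end{figure}

\begin{enumerate}
\item List all children of nodes of $U$ from right to left. Starting in row $y$
and skipping no row, stack one \emph{block} for each of them, with the child in
the top-left corner of its block and on the left rail. The block of a light
child is its box.

\item At most one of these children is heavy, since they all have the same
depth. If none is, we are done. Otherwise call it $v_1$, and follow leftmost
children $v_1,v_2,\dots,v_k$ until reaching the first light node $v_k$. The
block of $v_1$ has this path on the left rail and ends with the box of $v_k$.
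\begin{itemize}
\item For $1<i<k$, the rows strictly between $v_{i-1}$ and $v_i$ are filled by
the boxes of the siblings of $v_i$. These are stacked in right-to-left order,
\emph{shifted} so that their roots are one column right of the left rail. They
fit because the right margin has at least one column.
\item Node $v_k$ is one row below $v_{k-1}$. The set $U'$ of its at most
$\Delta-1$ siblings is placed, in order, in the right margin and in the row
of~$v_k$.
\end{itemize}

\item Let $y'$ be the first row below \emph{all} the blocks. Complete the
drawing by applying the right version of the claim to $U'$ and $y'$.
\end{enumerate}

Properties (a) and (b) hold by construction, and every edge leads strictly
downward. It remains to check planarity and order.

\smallskip\noindent\emph{Edges from $U$:}
Apart from their lower ends, these lie strictly left of the left rail, so they
avoid the blocks. They join one row to one column, and an edge that starts
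farther left ends farther down. Hence they are nested and do not cross. Among
edges with a common upper end, the one ending lower leaves farther to the left,
as the order requires.

\smallskip\noindent\emph{The blocks:}
Different blocks occupy disjoint intervals of rows, and each box is ideal. For
$1<i<k$, the edges from $v_{i-1}$ to its children run between the left rail and
the next column, end no lower than $v_i$, and touch boxes only at their roots.
The edge to $v_i$ is vertical and hence leftmost, and the others are in order
as above. The edges from $v_{k-1}$ to its children all end in the next row,
in order.

\smallskip\noindent\emph{The drawing of Step~3:}
Steps 1 and 2 draw only above row $y'$. By (a) and (b), all that Step~3 adds
above row $y'$ are parts of edges from $U'$ to the right rail. Apart from $U'$
itself, these parts lie strictly below $U'$ and strictly right of the right
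rail. Steps 1 and 2 draw nothing there, because all shifted boxes lie above
$U'$. This proves the claim.

\smallskip
For the running time, first compute all values $\rpw(T_v)$. Each recursive call
is given its side, its columns and its first row. It assigns final coordinates
from top to bottom and returns the first unused row. This takes constant time
per node and edge.
\end{proof}

For $\Delta\ge2$, the width in Theorem~\ref{thm:main} is at most $2\Delta-2$
times the optimum, and the area is $O(\Delta n\log n)$.

\subsection{Binary trees}

Setting $\Delta=2$ in Theorem~\ref{thm:main} gives
\cite[Corollary~3]{Bie17}, with no change to the construction.

\begin{corollary}
Every binary tree $T$ with $n$ nodes has an ideal drawing of width at most
$2\rpw(T)-1$ and height at most $n$.
\end{corollary}

\section{Conclusion}

An induction on groups of siblings yields, in linear time, ideal drawings of
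height at most $n$ and width at most $(2\Delta-2)(\rpw(T)-1)+1$. This covers
both linear-height results of~\cite{Bie17}.

The bound on the arity is used in only one place: the set $U'$ must fit into
one row of a margin. The construction therefore does not answer the question,
raised in~\cite{Bie17}, of whether trees of arbitrary arity have ideal drawings
of area $O(n\log n)$. Can the margins be made narrower if the height is allowed
to grow by a constant factor?

\begin{thebibliography}{9}

\bibitem{Bie15}
T.~Biedl.
Optimum-width upward drawings of trees.
arXiv:1506.02096, 2015.

\bibitem{Bie17}
T.~Biedl.
Ideal tree-drawings of approximately optimal width (and small height).
arXiv:1502.02753. Journal version: Ideal drawings of rooted trees with
approximately optimal width, \emph{J. Graph Algorithms Appl.}
21(4):631--648, 2017.

\bibitem{Chan02}
T.~M. Chan.
A near-linear area bound for drawing binary trees.
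\emph{Algorithmica} 34:1--13, 2002.

\bibitem{Chan18}
T.~M. Chan.
Tree drawings revisited.
In \emph{Proc. 34th International Symposium on Computational Geometry}, 2018.
arXiv:1803.07185.

\bibitem{CDP92}
P.~Crescenzi, G.~Di Battista, and A.~Piperno.
A note on optimal area algorithms for upward drawings of binary trees.
\emph{Comput. Geom.} 2:187--200, 1992.

\bibitem{DF14}
G.~Di Battista and F.~Frati.
A survey on small-area planar graph drawing.
arXiv:1410.1006, 2014.

\bibitem{GR03}
A.~Garg and A.~Rusu.
Area-efficient order-preserving planar straight-line drawings of ordered trees.
\emph{Internat. J. Comput. Geom. Appl.} 13(6):487--505, 2003.

\end{thebibliography}
\end{document}
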